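\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fc}{\mathfrak{c}}

\title{Ortho-lengths and commensurability of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

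\begin{document}

\begin{abstract}
We prove that two compact hyperbolic surfaces with totally geodesic boundary that have the same set of orthogeodesic lengths are commensurable, provided that one of these lengths has a transcendental hyperbolic cosine. This hypothesis excludes only countably many surfaces. For all the others it solves the inverse problem for the orthospectrum: two surfaces have the same orthospectrum if and only if they cover a common orbifold with the same degree. Without the hypothesis, we show that the incommensurable pairs with the same ortho-lengths, if there are any, form a discrete set.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact hyperbolic surface with nonempty totally geodesic boundary. An \emph{orthogeodesic} of $X$ is a geodesic arc perpendicular to $\partial X$ at its two ends. The \emph{orthospectrum} $\cO(X)$ lists the lengths of these arcs with multiplicity. Basmajian \cite{Bas}, who introduced this invariant, showed that it determines the perimeter:
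\[
\ell(\partial X)=\sum_{\ell\in\cO(X)}2\log\coth(\ell/2),
\]
where each arc is counted once for each orientation. Bridgeman \cite{Bri} showed that it also determines the area. The inverse problem for the orthospectrum asks which surfaces share it.

Masai and McShane \cite{MM} used finite covers to construct non-isometric surfaces with the same orthospectrum. They also proved that only finitely many hyperbolic structures on a given surface share an orthospectrum, and that it distinguishes one-holed tori from each other. Le Quellec \cite{LQ} proved that a generic surface is determined by its orthospectrum, in analogy with Wolpert's theorem \cite{Wol} on closed geodesics; see also \cite{BS,BLS}. These results bound the number of partners of a surface, or show that a typical surface has none. They do not say how two partners are related. For closed geodesics, the corresponding question is whether isospectral surfaces are commensurable. This is so in the examples of Vign\'eras \cite{Vig} and Sunada \cite{Sun}, and Reid \cite{Rei} proved it for arithmetic surfaces.

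Our starting point is the work of Doan and Le \cite{DL} on \emph{ortho-integral} surfaces, those on which every orthogeodesic has an integer cosh-length. They treat cosh-lengths as arithmetic data, and exploit the linear recurrence satisfied by orthogeodesics that spiral around a closed curve. They also distinguish commensurability classes by means of the universal cover. We study the factorization of the terms of such recurrences, and use it to recover the universal cover from the lengths.

\begin{defi}
The \emph{ortho-length set} $\cL(X)$ is the orthospectrum with multiplicities forgotten. We call $X$ \emph{algebraic} if $\cosh\ell$ is an algebraic number for every $\ell\in\cL(X)$, and \emph{transcendental} otherwise.
\end{defi}

The lengths of finitely many orthogeodesics are coordinates on Teichm\"uller space \cite{Ush}, so there are only countably many algebraic surfaces. Our main result says that for every other surface the ortho-length set is a complete invariant of the commensurability class.

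\begin{thm}\label{thm:main}
Let $X$ and $Y$ be compact connected oriented hyperbolic surfaces with nonempty totally geodesic boundary. If $X$ is transcendental, then the following are equivalent:
\begin{itemize}
\item[(i)] $\cL(X)=\cL(Y)$;
\item[(ii)] $\cL(X)$ and $\cL(Y)$ differ by finitely many elements;
\item[(iii)] $X$ and $Y$ are commensurable.
\end{itemize}
\end{thm}

No relation between the topological types is assumed. Restoring the multiplicities, we find that the covering construction accounts for all the partners of a transcendental surface.

\begin{cor}\label{cor:main}
If $X$ is transcendental, then $\cO(X)=\cO(Y)$ if and only if $X$ and $Y$ cover a common hyperbolic orbifold with the same degree. In particular, a transcendental surface that covers no orbifold other than itself is determined by its orthospectrum.
\end{cor}

We do not know whether Theorem~\ref{thm:main} holds for all algebraic surfaces, a class that contains the ortho-integral ones. We do prove that counterexamples cannot accumulate.

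\begin{thm}\label{thm:discrete}
Let $\mathcal K$ and $\mathcal K'$ be compact subsets of two moduli spaces of surfaces with geodesic boundary. Only finitely many pairs $(X,Y)\in\mathcal K\times\mathcal K'$ are incommensurable and satisfy $\cL(X)=\cL(Y)$.
\end{thm}

An orthogeodesic is described by a matrix with entries $a,b,c,d$. Its length records the products $ad$ and $bc$, while its position along the boundary is recorded by $\log|a/c|$. As in proofs of Wolpert's theorem (see \cite{BLS}), we regard equalities of lengths as polynomial equations. A transcendental solution can be deformed, and the four entries then become functions on an algebraic curve. If these functions are prime, the products determine them up to units and order. We construct many spiraling orthogeodesics with prime entries, using a theorem of Schinzel on lacunary polynomials. The units leave an unknown additive constant in the position. We remove it by subtracting the positions at two points of the curve, and then magnify at a density point to see that the two limit sets agree.

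\subsection{Organization}
Section~\ref{sec:prelim} contains background on commensurability, limit sets and lacunary polynomials. In Section~\ref{sec:prime} we construct orthogeodesics with prime entries. In Section~\ref{sec:position} we use them to pass from lengths to positions, and in Section~\ref{sec:limit} we pass from positions to limit sets. The main theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notations and terminologies}
A \emph{surface} is a compact connected oriented hyperbolic surface with nonempty totally geodesic boundary. Isometries may reverse orientation, and orbifolds may have mirrors. The universal cover $\widetilde X\subset\mathbb H^2$ is the convex hull of the limit set $\Lambda(X)\subset\mathbb P^1(\R)$, which is a Cantor set. The set $\cL(X)$ consists of the distances between distinct boundary lines of $\widetilde X$. Two surfaces are \emph{commensurable}, written $X\sim Y$, if they have isometric finite covers.

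\begin{lem}\label{lem:comm}
We have $X\sim Y$ if and only if some element of $\PGL_2(\R)$ maps $\Lambda(X)$ onto $\Lambda(Y)$. In that case $X$ and $Y$ cover a common orbifold and $\cL(X)=\cL(Y)$; moreover $\cO(X)=\cO(Y)$ if and only if the two degrees are equal. Each commensurability class is countable.
\end{lem}

\begin{proof}
Commensurable surfaces have isometric universal covers. Conversely, suppose that $\widetilde X=\widetilde Y$, and let $G=\Isom(\widetilde X)$. This group permutes the locally finite family of boundary lines, and the stabilizer of an ordered pair of lines has order $e\le2$. So $G$ is discrete. It contains the cocompact groups $\pi_1X$ and $\pi_1Y$ with finite index. Hence $X\sim Y$, and both cover $\widetilde X/G$. As $G$ is finitely generated, it has countably many subgroups of finite index.

Oriented orthogeodesics of $X$ correspond to $\pi_1X$-orbits of ordered pairs of boundary lines. Since $\pi_1X$ is torsion free, a $G$-orbit of pairs splits into $[G:\pi_1X]/e$ such orbits. Thus $\cO(X)=\cO(Y)$ exactly when the two indices, or equivalently the two areas, are equal.
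\end{proof}

\subsection{Framed surfaces}
Fix a topological type $\Sigma$. Let $\Gamma$ be its fundamental group, which is free, and let $g_1,\dots,g_n\in\Gamma$ represent the oriented boundary components. A \emph{framed surface} is a tuple $(\rho,M_1,\dots,M_n)$, where $\rho:\Gamma\to\SL_2(\R)$ lifts the holonomy of a hyperbolic structure on $\Sigma$, and the matrices $M_i\in\SL_2(\R)$ satisfy
\[
M_i^{-1}\rho(g_i)M_i=\diag(\lambda_i,\lambda_i^{-1}),\qquad |\lambda_i|>1 .
\]
The tuples $(\rho,M_1,\dots,M_n)$ with entries in any field, subject only to the condition that these $n$ matrices be diagonal, form an affine algebraic set $\mathcal R(\Sigma)$ over $\Q$. Framed surfaces form an open subset of its real points.

An \emph{arc} is a triple $\eta=(i_1,\gamma,i_2)$ with $\gamma\in\Gamma$, where $\gamma\notin\langle g_{i_1}\rangle$ if $i_1=i_2$. It determines the orthogeodesic joining the axes of $g_{i_1}$ and $\gamma g_{i_2}\gamma^{-1}$, and every orthogeodesic arises in this way. Let $\ell$ be its length and put
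\[
h_\eta=M_{i_1}^{-1}\rho(\gamma)M_{i_2}=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
In the frame $M_{i_1}$, the first axis runs from $0$ to $\infty$ and the second from $b/d$ to $a/c$. Both are oriented as boundary lines, so $(a/c)/(b/d)=\tanh^2(\ell/2)$. Together with $ad-bc=1$, this gives
\begin{equation}\label{eq:length}
N_\eta:=ad=-\sinh^2(\ell/2),\qquad bc=-\cosh^2(\ell/2).
\end{equation}
Each $N_\eta$ is a polynomial function on $\mathcal R(\Sigma)$ with rational coefficients.

Let $\partial\Gamma$ be the Gromov boundary, and let $\gamma^\pm\in\partial\Gamma$ be the attracting and repelling points of $\gamma$. The equivariant homeomorphism $\xi:\partial\Gamma\to\Lambda(X)$ varies continuously with $\rho$. The \emph{position} of a point $\omega\ne g_i^\pm$ along the $i$-th boundary component is
\[
\psi^i(\omega)=\log\bigl|M_i^{-1}\xi(\omega)\bigr| .
\]
Primes will mark the corresponding objects for a second surface $Y$, of type $\Sigma'$.

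\begin{lem}\label{lem:closed}
If framed surfaces $X_m\to X$ and $Y_m\to Y$ satisfy $X_m\sim Y_m$ for all $m$, then $X\sim Y$.
\end{lem}

\begin{proof}
Take $T_m\in\PGL_2(\R)$ with $T_m\widetilde X_m=\widetilde Y_m$. The surfaces $Y_m$ have bounded diameter, so after composing with elements of $\pi_1Y_m$ we may assume that $(T_m)$ is bounded. A limit of $(T_m)$ maps $\Lambda(X)$ onto $\Lambda(Y)$.
\end{proof}

\subsection{Measures on limit sets}
Fix a free basis of $\Gamma$ and a point $o\in\mathbb H^2$. For a reduced word $w$, let $[w]\subset\partial\Gamma$ be the set of infinite words with prefix $w$, and put $r(w)=e^{-d(o,\rho(w)o)}$. Adding a letter to $w$ changes $r(w)$ by a bounded factor. Since the orbit map is a quasi-isometric embedding, on each compact subset of $\partial\Gamma\setminus\{g_i^\pm\}$ we have
\begin{equation}\label{eq:prefix}
|\psi^i(\omega)-\psi^i(\tilde\omega)|\asymp r(w),
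\end{equation}
where $w$ is the longest common prefix of $\omega\neq\tilde\omega$.

Let $\delta(X)>0$ be the critical exponent, so that $\sum_wr(w)^s<\infty$ for $s>\delta(X)$. By Sullivan \cite{Sul}, the Patterson--Sullivan measure $m$ satisfies $m([w])\asymp r(w)^{\delta(X)}$. It is therefore Ahlfors regular, and comparable to the Hausdorff measure $\cH^{\delta(X)}$ on the limit set. We also use the strict convexity of the Manhattan curve, in the following form.

\begin{thm}[\cite{Bur}, see also \cite{Sha}]\label{thm:burger}
Let $X_1,X_2$ be hyperbolic structures on $\Sigma$ with different marked length spectra. If $\delta(X_1)=\delta(X_2)=\delta$, then $\sum_w\bigl(r_1(w)r_2(w)\bigr)^{\delta/2}<\infty$.
\end{thm}

\subsection{Lacunary polynomials}
A Laurent polynomial $F(x,y)$ is \emph{reciprocal} if $F(x^{-1},y^{-1})$ is a monomial multiple of $F$.

\begin{thm}\label{thm:schinzel}
Let $F\in\Q[x^{\pm1},y^{\pm1}]$ be irreducible and not reciprocal.
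\begin{itemize}
\item[(i)] The curve $F=0$ contains finitely many torsion points of $\mathbb G_m^2$.
\item[(ii)] For every large $k$, the homomorphism $q\mapsto(q,q^k)$ lifts through an isogeny $\varphi$ of $\mathbb G_m^2$ with the following property. If $F\circ\varphi$ is irreducible, then $F(q,q^k)\in\Q[q^{\pm1}]$ has at most one non-cyclotomic irreducible factor, counted with multiplicity.
\end{itemize}
\end{thm}

Part (i) is the theorem of Ihara, Serre and Tate \cite[Chapter~8]{Lan}, since the equation over $\Q$ of a torsion coset is reciprocal. Part (ii) is a special case of Schinzel's theorem \cite{Sch}; see \cite[Section~2]{AS} for its formulation in terms of monomial maps.

\section{Orthogeodesics with prime entries}\label{sec:prime}

\begin{defi}
An \emph{algebraic family} consists of a smooth irreducible affine curve $C$ over $\Q$, a point of $\mathcal R(\Sigma)$ with coordinates in $\Q[C]$, and a compact arc $I\subset C(\R)$, such that the specialization $X_z$ at each $z\in I$ is a framed surface. The family is \emph{nontrivial} if some trace is nonconstant, that is, transcendental over $\Q$.
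\end{defi}

We write $E$ for the function field of $C$ and $\kappa$ for the algebraic closure of $\Q$ in $E$. For a finite set $S$ of closed points, $R_S=\Q[C\setminus S]$ is a Dedekind domain. We conjugate so that $M_1$ is the identity, and identify $\Gamma$ with $\rho(\Gamma)$. Put $g=g_1^2=\diag(\lambda,\lambda^{-1})$.

\begin{prop}\label{prop:prime}
For a nontrivial family there are a finite set $S\subset C$ and elements $\gamma_0,h_0,h_*\in\Gamma$ with the following properties.
\begin{itemize}
\item[(i)] The function $\tr\gamma_0-2$ has a simple zero on $C$.
\item[(ii)] Let $\gamma$ be conjugate to $\gamma_0$ in $\Gamma$. There are infinitely many $j\ge1$ such that, for infinitely many $k\geq1$, each of the four entries of
\[
h=h_1g^kh_1^{-1}h_0,\qquad h_1=\gamma^jh_*,
\]
generates a nonzero prime ideal of $R_S$.
\end{itemize}
\end{prop}

It will be essential that $S$ does not depend on $\gamma$, $j$ or $k$.

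\subsection{Reduction modulo primes}
Let $\Gamma_0$ be the subgroup of $\Gamma$ generated by squares, and let $k_0$ be the field generated by its traces. This is the invariant trace field. It is a commensurability invariant, so it is also generated by the functions $\tr^2h$ with $h\in\Gamma_0$ \cite[Chapter~3]{MR}. Put
\[
x=\lambda^2,\qquad E_0=k_0(\lambda)=k_0(x),
\]
where the last equality holds because $\lambda=(x+1)/\tr g$. The extension $E/E_0$ is finite. Fix a finite Galois extension $\widetilde E/E_0$ containing $E$, with group $G$.

The diagonal entries of any $h\in\Gamma_0$ lie in $E_0$, as one sees from $\tr h$ and $\tr gh$. Hence so does the product of the upper right entry of one element with the lower left entry of another. Let $b_*\neq0$ be an upper right entry. After conjugation by $\diag(b_*,1)$ we have $\Gamma_0\subset\SL_2(E_0)$. We will put the zeros of $b_*$ in $S$, so this conjugation does not affect the proposition. We make it for the rest of this section.

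By the classification of subgroups of $\SL_2$, a proper subgroup of $\SL_2(\F_p)$ with $p\ge5$ is metabelian or has exponent dividing $120$. The same holds for a proper algebraic subgroup of $\SL_2$ in characteristic zero. Let $\beta\ne1$ lie in the second derived subgroup of the group generated by all $120$-th powers in $\Gamma_0$. A homomorphism from $\Gamma_0$ to any of these subgroups kills $\beta$. Fix also $\gamma_1\in\Gamma_0$ with nonconstant trace $\tau_1$.

Choose a smooth affine model $C_0$ of $E_0$ small enough that the following hold. Its normalization in $\widetilde E$ is \'etale over it. Its normalization in $E$ is an open subset of $C$ on which $b_*$ is a unit. The entries of $\Gamma_0$ are regular on $C_0$. Finally, $\tau_1^2-4$, $d\tau_1$ and some entry of $\beta-1$ vanish nowhere, and neither does $d\lambda$ if $\lambda$ is nonconstant. In particular, the specialization of $\Gamma_0$ at any point of $C_0$ is Zariski dense in $\SL_2$.

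\begin{lem}\label{lem:discs}
Let $\fc$ be a conjugacy class of $G$. For infinitely many primes $p$ there is a disc $D\subset C_0(\Q_p)$, with parameter $t\in p\Z_p$, such that:
\begin{itemize}
\item[(i)] for each $z\in D$, a decomposition group in $G$ of the closed point under $z$ meets $\fc$;
\item[(ii)] on $D$ the entries of $\Gamma_0$ lie in $\Z_p[[t]]$, and the reduction map $\Gamma_0\to\SL_2(\F_p[t]/(t^2))$ is onto;
\item[(iii)] if $\lambda$ is nonconstant, it is a root of unity at no more than one point of $D$.
\end{itemize}
We may require finitely many given nonzero functions in $E_0$ to be units of $\Z_p[[t]]$. For finitely many discs with distinct primes, $\Gamma_0$ surjects onto the product of the groups in \textup{(ii)}.
\end{lem}

\begin{proof}
Remove the zeros and poles of the given functions. Spread out the curve and its cover to a finite \'etale Galois cover of smooth schemes over some $\Z[1/N]$, with $6\mid N$, preserving the nonvanishing conditions above. By the Chebotarev theorem for schemes \cite{Ser}, the closed points with prime residue field and Frobenius class $\fc$ have positive density, so they lie over infinitely many $p$. Let $D$ be the set of $\Z_p$-points reducing to such a point. Its completed local ring is $\Z_p[[t]]$, and (i) holds by the choice of Frobenius class.

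The reduction to $\SL_2(\F_p)$ does not kill $\beta$, so it is onto. Modulo $(p,t^2)$, the element $\gamma_1$ has an eigenvalue $\mu_0(1+ct)$ with $\mu_0,c\in\F_{p^2}^\times$. Thus $\gamma_1^{p^2-1}$ is a nontrivial element of the kernel $\mathfrak{sl}_2(\F_p)$ of reduction modulo $t$. This kernel is an irreducible module for $\SL_2(\F_p)$, which proves (ii). The only simple quotient of $\SL_2(\F_p[t]/(t^2))$ is $\PSL_2(\F_p)$, so the last assertion follows from Goursat's lemma.

For (iii), note that $\lambda$ is injective on $D$ and constant modulo $p$. A residue class of $\Z_p$ contains at most one root of unity.
\end{proof}

By Hensel's lemma, a series congruent to $t$ modulo $(p,t^2)$ has exactly one zero in $D$, and this zero is simple. Choose a disc, and choose $\gamma_0\in\Gamma_0$ reducing to $\bigl(\begin{smallmatrix}1+t&1\\t&1\end{smallmatrix}\bigr)$ on it. This gives part (i) of Proposition~\ref{prop:prime}.

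\subsection{Generic conditions}
Call a condition on $h\in\Gamma_0$ \emph{generic} if there is a homomorphism from $\Gamma_0$ to a connected complex linear algebraic group, with Zariski dense image, such that the condition holds on the preimage of a nonempty Zariski open set. All fields of characteristic zero used below embed in $\mathbb C$.

\begin{lem}\label{lem:generic}
Fix finitely many generic conditions and a coset of a normal subgroup of finite index in $\Gamma_0$. There is an element $h_*$ of the coset that satisfies the conditions and has the following property. For every $\gamma\in\Gamma_0$ there are infinitely many $j\geq1$ for which $\gamma^jh_*$ lies in the coset and satisfies the conditions.
\end{lem}

\begin{proof}
Let $H$ be the Zariski closure of $\Gamma_0$ in the product of the given algebraic groups. Each component of $H$ surjects onto each factor, so the conditions hold on a dense open set $W\subset H$. The coset is dense in a union of components, so it contains some $h_*\in W$. Let $e$ be the index of the subgroup. For any $j_0\geq1$, the closure of $\{\gamma^{ej}:j\ge j_0\}$ is a closed subsemigroup of $H$, hence a subgroup. So this set meets the open neighborhood $Wh_*^{-1}$ of the identity.
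\end{proof}

\subsection{Proof of Proposition~\ref{prop:prime}(ii)}
Let $e_1,e_2$ be the standard basis, and write $[u,v]=\det(u,v)$. Up to sign, the entries of a matrix $h$ are the four functions $h^{rs}=[e_r,he_s]$. Fix $r,s$ and put
\[
u=e_r,\quad u'=h_0e_s,\quad v_1=h_1e_1,\quad v_2=h_1e_2 .
\]
Since $u'=[u',v_2]v_1-[u',v_1]v_2$, the matrix $h=h_1g^kh_1^{-1}h_0$ satisfies
\begin{equation}\label{eq:entry}
h^{rs}=\lambda^kA-\lambda^{-k}B,\qquad A=[u,v_1][u',v_2],\quad B=[u,v_2][u',v_1].
\end{equation}
Taking $k=0$ gives $A-B=h_0^{rs}$. We write $y=y_{rs}=B/A$; it is a cross-ratio of the lines spanned by $u,u',v_1,v_2$.

\smallskip\noindent\emph{Step 1: the choice of $h_0$ and $S$.}
If $\lambda$ is constant, take any $h_0\in\Gamma_0\setminus\langle g_1\rangle$. Otherwise, choose a disc $D(r,s,\fc)$ for each $r,s$ and each conjugacy class $\fc$, with distinct primes. By Lemmas~\ref{lem:discs} and~\ref{lem:generic}, there is $h_0\in\Gamma_0$ such that, on each $D(r,s,\fc)$, we have $h_0^{rs}\equiv t\pmod{(p,t^2)}$, the other three entries are units, and $h_0^{rs}$ does not vanish at a point where $\lambda$ is a root of unity. Let $z(r,s,\fc)$ be the zero of $h_0^{rs}$ in this disc.

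In both cases, let $C_1\subset C_0$ be the complement of the zeros of the entries of $h_0$. Define $S$ so that $C\setminus S$ is the preimage of $C_1$. On $C_1$ the function $A-B$ is a unit. Hence $y$ never takes the value $1$ on $C_1$, and the zeros of $h^{rs}$ on $C_1$ are the zeros of $y-x^k$, with the same multiplicities.

\smallskip\noindent\emph{Step 2: the choice of $h_1$.}
We impose the following conditions for all $r,s$, the last two only when $\lambda$ is nonconstant.
\begin{itemize}
\item[(a)] The function $y$ has a simple zero on $C_1$.
\item[(b)] The function $A$ does not vanish at the points $z(r,s,\fc)$.
\item[(c)] For every field embedding $\sigma:E_0\to\overline{E_0}$ other than the identity, $\sigma(x,y)\neq(x,y)$ and $\sigma(x,y)\ne(x^{-1},y^{-1})$.
\end{itemize}

Condition (a) follows from a congruence. For each $r,s$ take a further disc, with a new prime, on which the entries of $h_0$ are units. Modulo $(p,t^2)$, prescribe $v_2=u+tu'/[u,u']$, and let $v_1$ be the multiple of $u+u'$ with $[v_1,v_2]=1$. Then $[u,v_2]\equiv t$, and the other three brackets in \eqref{eq:entry} are units.

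Condition (b) is generic, because every specialization of $\Gamma_0$ is Zariski dense.

Condition (c) concerns only the finitely many $\sigma$ with $\sigma(x)=x^{\pm1}$. We check that it is generic for each of them. By Goursat's lemma, the Zariski closure of $\{(h,\sigma h):h\in\Gamma_0\}$ in $\PGL_2\times\PGL_2$ is either the whole group or the graph of conjugation by some $T$. In both cases it is connected. In the first case, $y$ and $\sigma(y)$ are nonconstant functions of independent variables, and we are done.

In the second case $\sigma$ fixes every $\tr^2h$, so it fixes $k_0$. As $\sigma$ is not the identity, $\sigma(x)=x^{-1}$. Thus $T$ conjugates $g$ to $g^{-1}$ in $\PGL_2$ and interchanges the two coordinate lines. Invariance of the cross-ratio gives $\sigma(y_{rs})=1/y_{3-r,3-s}$. Now $y_{rs}$ and $y_{3-r,3-s}$ are different rational functions of $h_1\in\PGL_2$: the first vanishes along the divisor where $v_2$ is parallel to $e_r$, and the second does not. So (c) is generic.

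Lemma~\ref{lem:generic} now provides $h_*$. Every conjugate $\gamma$ of $\gamma_0$ lies in $\Gamma_0$, so $h_1=\gamma^jh_*$ satisfies our conditions for infinitely many $j$. Fix such an $h_1$. It remains to choose $k$.

\smallskip\noindent\emph{Step 3: the case where $\lambda$ is constant.}
Here $x\in\kappa$ is not a root of unity. We show that for all large $k$, the fibre of $y$ over $x^k$ on the completion of $C$ is a single reduced closed point. For large $k$ this point lies in $C\setminus S$, so this suffices. The argument follows D\`ebes \cite{Deb}.

Let $L$ be the Galois closure of $E/\kappa(y)$. For large $k$ the point $x^k$ is unramified in $L$. If the claim fails, then infinitely many points $x^k$ have a common decomposition group $H$ that is not transitive on the embeddings of $E$ in $L$. The curve with function field $L^H$ has a $\kappa$-rational point above each of them. At these points $y$ and $1/y$ are integral away from a fixed finite set of primes. By Siegel's theorem \cite[Chapter~8]{Lan}, this curve has at most two geometric points above $\{0,\infty\}$. So $L^H/\kappa(y)$ is totally ramified above $0$. By (a), $E$ has an unramified place above $0$. Therefore $E$ and $L^H$ are linearly disjoint over $\kappa(y)$. This means that $H$ is transitive, a contradiction.

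\smallskip\noindent\emph{Step 4: the case where $\lambda$ is nonconstant.}
By (c), $E_0=\Q(x,y)$, and the irreducible equation $F(x,y)=0$ over $\Q$ is not reciprocal. Take $k$ large and divisible by the orders of the torsion points on the four curves $F=0$, and by the orders of the reductions of $g$ on the discs $D(r,s,\fc)$.

We first show that $h^{rs}$ has at most one zero on $C_1$, and that such a zero is simple. After a change of coordinates on its source, an isogeny through which $q\mapsto(q,q^k)$ lifts has the form $\varphi(x,y')=(x,x^ky'^e)$. By (a) and Eisenstein's criterion, $y'^e-yx^{-k}$ is irreducible over $E_0$. So $F\circ\varphi$ is irreducible. By Theorem~\ref{thm:schinzel}, $F(q,q^k)$ has at most one non-cyclotomic irreducible factor, counted with multiplicity.

For an irreducible polynomial $f\ne q$, the norm from $E_0$ to $\Q(x)$ and Gauss's lemma give
\[
\ord_fF(q,q^k)=\sum_{P\mid f}\deg(P/f)\,\max\{0,\ord_P(y-x^k)\},
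\]
where $P$ runs over the places of $E_0$ above $f(x)$. A zero of $y-x^k$ on $C_1$ cannot lie above a cyclotomic $f$. Indeed, $(x,y)$ would be a torsion point there, so that $y=x^k=1$, which Step 1 excludes. This proves the claim.

Next fix $\fc$. On $D(r,s,\fc)$ we have $h\equiv h_0\pmod{(p,t^2)}$, so $h^{rs}$ has a zero in this disc. It is not $z(r,s,\fc)$, because at that point $h^{rs}=(\lambda^k-\lambda^{-k})A\neq0$ by (b) and the choice of $h_0$. It therefore lies on $C_1$.

Thus $h^{rs}$ has exactly one zero $P$ on $C_1$, and $P$ is simple. By Lemma~\ref{lem:discs}(i), a decomposition group of $P$ meets every conjugacy class of $G$. By Jordan's lemma it is all of $G$, so $P$ is inert in $\widetilde E$ and hence in $E$. (This use of Frobenius classes is standard in Hilbert irreducibility; see \cite{Eke}.) So $h^{rs}$ generates a prime ideal of $R_S$. \qed

\section{From ortho-lengths to positions}\label{sec:position}

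Two algebraic families $X_z$ and $Y_z$, over the same $C$ and $I$, are \emph{matched} if the subsets $\{N_\eta\}$ and $\{N_{\eta'}\}$ of $\Q[C]$ differ by finitely many elements. We write $\psi^i_z$ and $\psi'^i_z$ for the position functions of $X_z$ and $Y_z$.

\begin{prop}\label{prop:position}
Let $X_z$ and $Y_z$ be matched families, with $X_z$ nontrivial. Then $Y_z$ is nontrivial. Moreover, let $S$ be given by Proposition~\ref{prop:prime}, let $J\subset I$ be a compact subarc disjoint from $S$, and let $K\subset\partial\Gamma\setminus\{g_1^\pm\}$ be compact and open. There are compact open sets $K'_i\subset\partial\Gamma'\setminus\{g_i'^\pm\}$ such that, for any $z_1,z_2\in J$, the set
\[
(\psi^1_{z_1}-\psi^1_{z_2})(K)\subset\R
\]
is covered by finitely many isometric copies of the sets $(\psi'^i_{z_1}-\psi'^i_{z_2})(K'_i)$.
\end{prop}

\begin{proof}
Let $\mathcal U$ be the real span of the functions $\log|\varepsilon|$ on $J$, for $\varepsilon\in R_S^\times$. It contains the constants and $\log|\lambda|$. The group $R_S^\times/\kappa^\times$ embeds in the group of divisors supported at the finitely many punctures of $C\setminus S$. So it is free of finite rank, and $\mathcal U$ has finite dimension. If $\sum c_i\log|\varepsilon_i|$ is constant on $J$, then $\sum c_i\,d\varepsilon_i/\varepsilon_i=0$, and taking residues gives $\sum c_i\operatorname{div}\varepsilon_i=0$. Hence $R_S^\times/\kappa^\times$ is a lattice in $\mathcal U/\R$. In particular:
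\begin{itemize}
\item[$(*)$] a set of functions $\log|\varepsilon|$ that is uniformly bounded on $J$ is finite modulo constants.
\end{itemize}

Let $\tau=\tr\gamma_0$, and let $\mu$ be the eigenvalue of $\gamma_0$ with $|\mu|>1$ on $J$. Then $\log|\mu|\notin\mathcal U$. Otherwise $d\mu/\mu=\pm d\tau/\sqrt{\tau^2-4}$ would be a rational differential, which is impossible because $\tau-2$ has a simple zero. Since each $\lambda_i$ is a unit, it follows that $\gamma_0$ is not conjugate to a power of any $g_i$.

Let $\gamma$ be a conjugate of $\gamma_0$, and let $h=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ be as in Proposition~\ref{prop:prime}. We take $j$ large, and then $k$ large depending on $j$. The fixed points of $\gamma$ are not endpoints of boundary lines. So each bracket in \eqref{eq:entry} has absolute value comparable to $|\mu|^j$ on $J$, and
\begin{equation}\label{eq:size}
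\tfrac12\log|ad|=k\log|\lambda|+2j\log|\mu|+O_\gamma(1)\qquad\text{on }J.
\end{equation}
Also, $hg_1^+\to h_1g_1^+$ as $k\to\infty$, and $h_1g_1^+\to\gamma^+$ as $j\to\infty$.

By \eqref{eq:size}, for large $k$ the function $ad$ is not among the finitely many unmatched ones. So there is an arc $\eta'=(i_1,\gamma',i_2)$ whose matrix $\bigl(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\bigr)$ satisfies
\begin{equation}\label{eq:products}
a'd'=ad,\qquad b'c'=bc.
\end{equation}
As $ad$ is nonconstant, the marked surface $Y_z$ varies with $z$. Hence this family is nontrivial.

Multiplying $\gamma'$ on the left by a power of $g'_{i_1}$ and on the right by a power of $g'_{i_2}$ preserves \eqref{eq:products}. We may therefore assume that $\gamma'g_{i_2}'^+$ and $\gamma'^{-1}g_{i_1}'^+$ lie in fixed compact subsets of $\partial\Gamma'\setminus\{g_{i_1}'^\pm\}$ and $\partial\Gamma'\setminus\{g_{i_2}'^\pm\}$, respectively. The positions of $\gamma'g_{i_2}'^\pm$ along the boundary $i_1$, and of $\gamma'^{-1}g_{i_1}'^\pm$ along the boundary $i_2$, are
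\begin{equation}\label{eq:four}
\log|a'/c'|,\quad\log|b'/d'|,\quad\log|d'/c'|,\quad\log|b'/a'|.
\end{equation}
The first and third are bounded on $J$, independently of $\eta'$. So is $b'c'/(a'd')=\coth^2(\ell/2)$, because ortho-lengths are bounded below on $J$. Hence all four functions in \eqref{eq:four} are uniformly bounded. It follows that the four points lie in fixed compact open sets $K'_i$, and that each of $|a'|,|b'|,|c'|,|d'|$ is comparable to $|ad|^{1/2}$.

If one of $a',b',c',d'$ were a unit of $R_S$, then by \eqref{eq:size} the function $2j\log|\mu|$ would lie within $O_\gamma(1)$ of $\mathcal U$. This is false for large $j$. Since $a,b,c,d$ generate prime ideals, \eqref{eq:products} now shows that one of $a',d'$ is a unit multiple of $a$, and one of $b',c'$ is a unit multiple of $c$. Comparing with \eqref{eq:four}, we obtain an index $i$, a point $\omega'\in K'_i$ and a unit $\varepsilon$ such that
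\begin{equation}\label{eq:relation}
\psi^1_z(hg_1^+)=\log|a/c|=\pm\psi'^i_z(\omega')+\log|\varepsilon(z)|\qquad(z\in J).
\end{equation}

When $hg_1^+\in K$, the function $\log|\varepsilon|$ is bounded on $J$ independently of $\gamma$, $j$ and $k$. By $(*)$, the numbers $\log|\varepsilon(z_1)/\varepsilon(z_2)|$ then lie in a fixed finite set. Subtracting \eqref{eq:relation} at $z_2$ from \eqref{eq:relation} at $z_1$, we see that $(\psi^1_{z_1}-\psi^1_{z_2})(hg_1^+)$ lies in a fixed finite union of isometric copies of the sets $(\psi'^i_{z_1}-\psi'^i_{z_2})(K'_i)$. This union is closed. The points $\gamma^+$ are dense in $\partial\Gamma$, so the points $hg_1^+$ are dense in $K$. The proposition follows.
\end{proof}

\section{From positions to limit sets}\label{sec:limit}

The difference of two position functions is not a projective coordinate. We show that almost everywhere one of its two terms dominates at small scales, so that its image still determines a limit set.

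Let $X_1,X_2$ be framed surfaces of type $\Sigma$ with different marked length spectra. Fix a boundary index $i$ and a nonempty compact open set $K\subset\partial\Gamma\setminus\{g_i^\pm\}$. For $\nu=1,2$, denote by $\psi_\nu$, $r_\nu$, $\delta_\nu$ and $m_\nu$ the objects of Section~\ref{sec:prelim} for $X_\nu$, and put $\bar\nu=3-\nu$. Let $\Phi=\psi_1-\psi_2$, and fix $\delta\ge\max(\delta_1,\delta_2)$. Then
\begin{equation}\label{eq:sum}
\sum_w\bigl(r_1(w)r_2(w)\bigr)^{\delta/2}<\infty .
\end{equation}
This is Theorem~\ref{thm:burger} if $\delta_1=\delta_2=\delta$, and follows from H\"older's inequality otherwise.

\begin{defi}
Suppose that $\delta_\nu=\delta$. A \emph{$\nu$-piece} is a compact set $A\subset K$ with $m_\nu(A)>0$ such that, for distinct $\omega,\tilde\omega\in A$, the ratio
\[
\frac{|\psi_{\bar\nu}(\omega)-\psi_{\bar\nu}(\tilde\omega)|}{|\psi_\nu(\omega)-\psi_\nu(\tilde\omega)|}
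\]
is at most $1/2$, and tends uniformly to $0$ as $\omega$ and $\tilde\omega$ approach each other.
\end{defi}

On such a piece, $\Phi$ is a bi-Lipschitz function of $\psi_\nu$ with derivative $\pm1$. In particular $\cH^\delta(\Phi(A))>0$.

\begin{lem}\label{lem:pieces}
Up to an $\cH^\delta$-null set, $\Phi(K)$ is the union of the images of countably many pieces. If $\delta_1=\delta$, then there is a $1$-piece.
\end{lem}

\begin{proof}
Let $K_\nu$ be the set of $\omega\in K$ such that $r_{\bar\nu}(w)/r_\nu(w)\to0$ along the prefixes $w$ of $\omega$. This ratio changes by a bounded factor at each letter. So a point outside $K_1\cup K_2$ has, for some integer $T$, infinitely many prefixes with $T^{-1}\le r_1/r_2\le T$. For these prefixes, \eqref{eq:prefix} gives
\[
\operatorname{diam}\Phi([w]\cap K)\ll_T\bigl(r_1(w)r_2(w)\bigr)^{1/2}.
\]
By \eqref{eq:sum}, the set $\Phi(K\setminus(K_1\cup K_2))$ is $\cH^\delta$-null.

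By \eqref{eq:prefix} again, $K_\nu$ is a countable union of sets on which $\Phi$ is a Lipschitz function of $\psi_\nu$. If $\delta_\nu<\delta$, it follows that $\Phi(K_\nu)$ is null. If $\delta_\nu=\delta$, it follows that $m_\nu$-null subsets of $K_\nu$ have null images. In that case, by Egorov's theorem, $K_\nu$ is the union of an $m_\nu$-null set and countably many compact sets on which the convergence is uniform. Intersecting these with small cylinders, and discarding null sets, gives the required pieces.

Finally, suppose that $\delta_1=\delta$. For each $T$, the words with $r_1\le Tr_2$ satisfy
\[
\sum m_1([w])\ll T^{\delta/2}\sum\bigl(r_1(w)r_2(w)\bigr)^{\delta/2}<\infty.
\]
By the Borel--Cantelli lemma, $m_1(K_1)=m_1(K)>0$. So there is a $1$-piece.
\end{proof}

The last step magnifies a limit set at a point of differentiability. This is a classical device in rigidity theory; see \cite{Tuk}.

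\begin{prop}\label{prop:rigid}
Let $X_1,X_2,K,\Phi$ be as above. Let $Y_1,Y_2$ be framed surfaces of type $\Sigma'$ with different marked length spectra, and let $K'_i,\Phi'_i$ be defined in the same way for each boundary component of $\Sigma'$. Suppose that $\delta(X_1)$ is the largest of the four critical exponents, and that $\Phi(K)$ is covered by finitely many isometric copies of the sets $\Phi'_i(K'_i)$. Then $X_1\sim Y_1$ or $X_1\sim Y_2$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:pieces} to both pairs, with $\delta=\delta(X_1)$. We obtain a $1$-piece $A\subset K$, a $\nu$-piece $A'\subset K_i'$ for some $i$ and $\nu$, and an isometry $\theta$ of $\R$, such that $Z=\Phi(A)\cap\theta\Phi'_i(A')$ has positive $\cH^\delta$-measure.

Pull $Z$ back to $A$ and $A'$, and pass from positions to the projective coordinates of the two frames. This gives compact sets $B\subset\Lambda(X_1)\cap\R$ and $B'\subset\Lambda(Y_\nu)\cap\R$ of positive $\cH^\delta$-measure. It also gives a bi-Lipschitz bijection $f:B\to B'$ which has a nonzero derivative along $B$ at each non-isolated point. By the Lebesgue density theorem, we can choose $s\in B$ that is a density point of $B$ in $\Lambda(X_1)$, with $f(s)$ a density point of $B'$ in $\Lambda(Y_\nu)$.

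By Ahlfors regularity, each point of $\Lambda(X_1)$ at distance $\rho$ from $s$ lies within $o(\rho)$ of $B$ as $\rho\to0$. The same holds for $\Lambda(Y_\nu)$ and $B'$ at $f(s)$. Consequently the two magnified sets
\begin{equation}\label{eq:blowup}
\frac{\Lambda(X_1)-s}{\rho}\qquad\text{and}\qquad\frac{\Lambda(Y_\nu)-f(s)}{f'(s)\,\rho}
\end{equation}
have the same limits in $\R$, for local Hausdorff convergence, as $\rho\to0$.

The point $s+\rho\sqrt{-1}$ of the upper half-plane stays within bounded distance of $\widetilde X_1$, and hence of an orbit of $\pi_1X_1$. So the map $\zeta\mapsto(\zeta-s)/\rho$ is an element of $\pi_1X_1$ followed by an element of a fixed compact subset of $\PGL_2(\R)$. The same applies to $Y_\nu$. Along a subsequence, the sets \eqref{eq:blowup} therefore converge to $T\Lambda(X_1)$ and $T'\Lambda(Y_\nu)$, for some $T,T'\in\PGL_2(\R)$. These two sets agree in $\R$ and have no isolated points, so they are equal. Lemma~\ref{lem:comm} gives $X_1\sim Y_\nu$.
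\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first treat curves, and then families of any dimension.

\begin{prop}\label{prop:curve}
If two algebraic families are matched and one of them is nontrivial, then $X_z\sim Y_z$ for every $z\in I$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:position}, both families are nontrivial. Choose a nonconstant trace for each. Let $J\subset I$ be a compact subarc on which these two traces are injective, and which avoids the sets $S$ of both families. Such subarcs have dense union, so by Lemma~\ref{lem:closed} it suffices to prove that $X_z\sim Y_z$ for all but countably many $z\in J$.

Suppose not, and choose $z_1\in J$ with $X_{z_1}\not\sim Y_{z_1}$. A commensurability class is countable, and each surface has countably many traces. So only countably many $z\in J$ satisfy $Y_z\sim X_{z_1}$ or $X_z\sim Y_{z_1}$. We can therefore choose $z_2\ne z_1$ in $J$ such that neither of $X_{z_1},X_{z_2}$ is commensurable with either of $Y_{z_1},Y_{z_2}$.

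Within each family, the marked length spectra at $z_1$ and $z_2$ differ. Exchanging the two families or the two parameters if necessary, we may assume that $X_{z_1}$ has the largest critical exponent of the four. Propositions~\ref{prop:position} and~\ref{prop:rigid} now give $X_{z_1}\sim Y_{z_1}$ or $X_{z_1}\sim Y_{z_2}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:variety}
Let $V\subset\mathcal R(\Sigma)\times\mathcal R(\Sigma')$ be an irreducible closed subvariety over $\Q$, such that the subsets $\{N_\eta\}$ and $\{N_{\eta'}\}$ of $\Q[V]$ differ by finitely many elements. Let $(X,Y)$ be a pair of framed surfaces that is a smooth point of $V$, and at which some trace $\tau$ has nonzero differential along $V$. Then $X\sim Y$.
\end{prop}

\begin{proof}
Choose coordinate functions $t_2,\dots,t_e$, where $e=\dim V$, such that $(\tau,t_2,\dots,t_e):V\to\mathbb A^e$ is \'etale at $(X,Y)$. This map is a local chart for $V(\R)$, and nearby real points are pairs of framed surfaces. Setting $t_2,\dots,t_e$ equal to rational numbers close to their values at $(X,Y)$, we obtain arcs arbitrarily close to $(X,Y)$ on which $\tau$ is nonconstant. Each arc has a subarc lying on a smooth irreducible affine curve over $\Q$, and so defines two matched families. By Proposition~\ref{prop:curve}, $(X,Y)$ is a limit of commensurable pairs. Now apply Lemma~\ref{lem:closed}.
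\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:comm} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear. Assume (ii). Choose framings, and let $V$ be the Zariski closure over $\Q$ of the point $(X,Y)$. Evaluation at this point is injective on $\Q[V]$. So by \eqref{eq:length} the sets $\{N_\eta\}$ and $\{N_{\eta'}\}$ differ by finitely many elements.

Some trace $\tau$ of $X$ is transcendental. Otherwise the holonomy would be conjugate into $\SL_2(\overline\Q)$, and all cosh-lengths, being rational functions of cross-ratios of fixed points, would be algebraic. The smooth points of $V$ at which $d\tau\neq0$ thus form a nonempty open set defined over $\Q$. This set contains the generic point $(X,Y)$, and Proposition~\ref{prop:variety} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\cO(X)=\cO(Y)$, then $X\sim Y$ by Theorem~\ref{thm:main}. By Lemma~\ref{lem:comm}, the two surfaces cover a common orbifold with the same degree. Conversely, two such covers are commensurable and have equal areas, so the same lemma gives $\cO(X)=\cO(Y)$.
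\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Suppose that there are infinitely many distinct such pairs $(X_m,Y_m)$. Passing to a subsequence, we may choose framings for which they converge to a pair of framed surfaces.

For a fixed arc $\eta$, the length of $\eta$ on $X_m$ is bounded. An orthogeodesic of $Y_m$ with the same length has bounded length on the limit surface, so it belongs to a finite list independent of $m$. By a diagonal argument, we may assume that for every $\eta$ there is an $\eta'$ with $N_\eta(X_m)=N_{\eta'}(Y_m)$ for all large $m$. We may assume the same with the two surfaces exchanged.

Let $V$ be minimal among the closed subsets over $\Q$ that contain infinitely many of the pairs, and discard the pairs outside $V$. Then $V$ is irreducible, and each proper closed subset contains only finitely many pairs. Hence $\{N_\eta\}=\{N_{\eta'}\}$ in $\Q[V]$.

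Finitely many traces determine a pair of marked surfaces. So some trace $\tau$ takes infinitely many values on our pairs, and is nonconstant on $V$. For large $m$, the pair $(X_m,Y_m)$ is then a smooth point of $V$ at which $d\tau\ne0$. Proposition~\ref{prop:variety} gives $X_m\sim Y_m$, a contradiction.
\end{proof}

\begin{remark}
An isolated algebraic pair has no deformation to which Proposition~\ref{prop:prime} could be applied. The analogous statement over a number field would ask for orthogeodesics whose four entries are simultaneously prime, subject to $ad-bc=1$. That is a problem of twin prime type in a thin group, and our method does not reach it.
\end{remark}

\end{document}
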